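# Equipartition of Local Polarization and Extinction of Late Echoes in Dipolar Spin Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small rings of dipolar coupled spins keep more than their share of a local polarization, and return it in repeated echoes. We prove that, in the long-time average, both effects disappear from large interacting rings. Consider the nearest-neighbor dipolar Hamiltonian on $N$ spins, with $N$ a prime whose nonzero residues are all of the form $\pm2^j$. The mean polarization is then $1/N$ up to $e^{-c\ln^2N}$, and its variance in time is exponentially small. The XY value $(2N-1)/N^2$ is an upper bound for almost every ring of such a length. No spectral hypothesis is needed, because the interacting spectrum can be calculated exactly **modulo 8**.

---

A polarization placed on one nucleus of a molecule can be followed by NMR [1]. Pastawski, Levstein and Usaj (PLU) predicted that in a ring it comes back as **quantum dynamical echoes** [2], which they later observed in ferrocene [3]. They also found **non-ergodic** behavior: the time average $\overline M$ exceeds $1/N$. They traced the excess to the degeneracy of opposite quasi-momenta, derived $\overline M=(2N-1)/N^2$ for odd XY rings, and reported the effect numerically for interacting systems with $N\le10$. Later work treated quasi-equilibria of small clusters [4] and long XY systems [5].

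For large interacting rings, two questions remained. One is whether the excess survives. Mazur's inequality [6] bounds $\overline M$ only from below. The late-time theorem of Ref. [7] assumes a non-degenerate spectrum, and its error $N^{-1}\ln^2N$ cannot separate $1/N$ from $2/N$. The other question is whether the echoes persist. Exponentially small fluctuations are seen numerically [8], but the available bounds assume control of the gap degeneracies [7–9]. Non-degeneracy has been proved for generic couplings [10], for free fermions on prime lengths [11], and for free fermions with a perturbation that vanishes as $N$ grows [12]. We know of no such proof for the dipolar interaction at its actual strength. Below we answer both questions, borrowing the use of prime lengths from Refs. [10,11].

Take $N=2m+1$ spins $\frac12$, with $N$ prime, on sites $j\in\mathbb Z_N$:

$$
\mathcal H=\sum_{r=1}^{m}d_r\sum_j\Big[2\alpha I_j^zI_{j+r}^z-\tfrac12\big(I_j^+I_{j+r}^-+I_j^-I_{j+r}^+\big)\Big],\qquad d_1\ne0. \tag{1}
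$$

The dipolar case is $\alpha=1$ and the XY case is $\alpha=0$. With $\sigma_j=2I_j^z$ and $\tau=2^{-N}\mathrm{Tr}$, the high-temperature polarization of PLU is

$$
M(t)=\tau[\sigma_0(t)\sigma_0]. \tag{2}
$$

A bar denotes the infinite-time average.

Call $N$ **admissible** if every nonzero residue modulo $N$ equals $\pm2^j$. Examples are $5,7,11,13,19,23,29,37,47$. There are infinitely many under the generalized Riemann hypothesis [13], which none of our proofs uses.

Call the couplings **regular** if some non-Archimedean valuation $v$ on $\mathbb C$ has $v(2)=1$, $v(\alpha-1)\ge1$, and $v(d_r/d_1)\ge3$ for $r\ge2$. Since valuations extend to any larger field, this includes:

- Nearest-neighbor rings with $\alpha$ a ratio of odd integers, in particular the **dipolar** one.
- The dipolar polygon with all couplings beyond the first multiplied by $8j/(8j+1)$, for any positive integer $j$. Its ratios $\sin^3(\pi/N)/\sin^3(\pi r/N)$ are algebraic integers.
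- Algebraically independent $\alpha$ and $d_r/d_1$, whose valuations can be prescribed. Hence **almost all** couplings are regular.

Our **first result** holds for admissible $N$ and regular couplings. At fixed magnetization every level is at most doubly degenerate, and

$$
\frac1N\le\overline M\le\frac{2N-1}{N^2}, \tag{3}
$$

$$
\overline{(M-\overline M)^2}\le16\left(\tfrac34\right)^{(N-1)/4}. \tag{4}
$$

Our **second result** concerns nearest-neighbor rings. There are $c>0$ and $N_0$, depending only on $\alpha$, such that

$$
0\le\overline M-\frac1N\le e^{-c\ln^2N}. \tag{5}
$$

This holds for every admissible $N\ge N_0$ if $\alpha$ is a ratio of odd integers. It holds for every prime $N\ge N_0$ if $\alpha$ is transcendental.

For comparison, put $\zeta=e^{2\pi i/N}$ and $\beta_k=\zeta^k+\zeta^{-k}$. The nearest-neighbor XY ring has $M=|N^{-1}\sum_ke^{i\beta_kt}|^2$ in suitable time units [3,5]. It attains the ceiling in (3). Its variance is at least $4(N-1)(N-2)/N^4$, so its fluctuations stay as large as the signal.

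The derivation has four steps, **A** to **D**.

**A)** We first find the **spectrum modulo 8**. Let $n_j=I_j^z+\frac12$ and $n=\sum_jn_j$. Reversing all spins changes the parity of $n$, so (2) can be evaluated in the space of odd $n$, of dimension $4^m$. Up to a factor and a function of $n$, the Hamiltonian is

$$
K=D+VW+K',\qquad V=-4\alpha,\qquad W=\sum_jn_jn_{j+1}.
$$

Here $D=\sum_j(I_j^+I_{j+1}^-+\text{h.c.})$, and $K'$ contains the further neighbors.

For odd $n$, the Jordan–Wigner fermions are periodic. The eigenstates of $D$ are therefore labeled by momentum sets $S\subset\mathbb Z_N$ of odd size. With $z=\sum_{k\in S}\zeta^k$,

$$
D_S=z+\bar z,\qquad W_{SS}=\frac{n^2-z\bar z}{N}. \tag{6}
$$

Let $s_k\in\{0,1\}$ be the occupations and $a_k=s_k+s_{-k}$ for $1\le k\le m$. Let $U=\{k:a_k=1\}$ be the **unpaired** modes. The $\beta_1,\dots,\beta_m$ are a basis of the ring $\mathbb Z[\beta_1]$, and $\sum_{k=1}^m\beta_k=-1$. Hence

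$$
D_S=\sum_{k=1}^m(a_k-2s_0)\beta_k. \tag{7}
$$

These coefficients modulo 2 give $U$. Since $n$ is odd, $U$ gives $s_0$. The coefficients modulo 4 then give every $a_k$.

Two sets with the same coefficients modulo 4 thus differ only by reversing unpaired momenta. The two-body operator $W$ cannot connect distinct sets of this kind. It could reverse only one or two momenta, and that would change the total momentum.

Let $\mathcal O=\{x:v(x)\ge0\}$, and write $x\equiv y\pmod\rho$ for $v(x-y)\ge v(\rho)$. The change from the site basis to the momentum basis, and its inverse, have entries in $\mathcal O$. So $W$ has entries in $\mathcal O$, and $K'\equiv0\pmod8$.

Admissibility says that 2 remains prime in $\mathbb Z[\beta_1]$. Congruences modulo $2^j$ in that ring can therefore be read coefficient by coefficient, and $\mathbb F=\mathbb Z[\beta_1]/2$ is a **field** with $2^m$ elements. For $F\subset\{1,\dots,m\}$ write $[F]=\sum_{k\in F}\beta_k$. This is a bijection from subsets onto $\mathbb F$.

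The coupling $V$ is not small, but it is divisible by 4. Set $\rho=2$. We have shown that $v(D_S-D_{S'})\le v(V/\rho)$ whenever $S\neq S'$ and $W_{SS'}\ne0$. For these pairs define the Schrieffer–Wolff matrix

$$
\Gamma_{SS'}=\frac{VW_{SS'}}{D_{S'}-D_S},
$$

and let its other entries be zero. Then $\Gamma\equiv0\pmod\rho$, so $1+\Gamma$ is invertible over $\mathcal O$. With $K_0=D+VW_{\rm diag}$,

$$
K(1+\Gamma)-(1+\Gamma)K_0=VW\Gamma-V\Gamma W_{\rm diag}+K'(1+\Gamma)\equiv0\pmod{V\rho}.
$$

Thus $K$ is similar to $K_0+V\rho L$, where $L$ has entries in $\mathcal O$.

Fix $\lambda\in\mathcal O$ and consider $\det(\lambda+V\rho x-K_0-V\rho L)$ as a polynomial in $x$. Divide row $S$ by $V\rho$ if $(K_0)_{SS}\equiv\lambda\pmod{V\rho}$, and by $\lambda-(K_0)_{SS}$ otherwise. Modulo the maximal ideal of $\mathcal O$, the result is monic, with degree equal to the number of rows of the first kind. By its Newton polygon it has exactly that many roots in $\mathcal O$. The eigenvalues of $K$ can therefore be labeled, with multiplicity, so that

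$$
E_S\equiv D_S+VW_{SS}\pmod{V\rho}. \tag{8}
$$

Since $\alpha\equiv n\equiv N\equiv1\pmod2$, this reads

$$
E_S\equiv4+\Lambda_S\pmod8,\qquad\Lambda_S=z+\bar z+4z\bar z. \tag{9}
$$

Suppose $\Lambda_{S'}\equiv\Lambda_S\pmod8$. Then $S'$ arises from $S$ by reversing the momenta in some $F\subset U$. Modulo 2 we have $z'\equiv z+[F]$ and $z+\bar z\equiv[U]$. Therefore

$$
z'\bar z'-z\bar z\equiv[F]\,[U\setminus F]\pmod2. \tag{10}
$$

In a field this vanishes only if $F=\emptyset$ or $F=U$, that is, if $S'=\pm S$. So **each class modulo 8 contains at most two eigenvalues**, counted with multiplicity.

For nearest-neighbor rings with transcendental $\alpha$, double degeneracy at most follows for every odd prime from ordinary first-order perturbation theory. Take $v$ trivial on algebraic numbers, with $v(\alpha)=1$, and take $\rho=\alpha$. The proof of (8) is unchanged. Each class now fixes $z+\bar z$, hence $n$, and then $z\bar z$. This determines $\{z,\bar z\}$, and so $\pm S$.

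**B)** Next we express the excess through **mirror pairs**. Let $\mathsf T$ be the translation and $R$ the reflection of the ring. If an eigenstate $\psi$ has momentum $k\ne0$, then $R\psi$ has momentum $-k$, and the two states exhaust their level. Every other level lies entirely at $k=0$.

Write $\sigma_0=N^{-1}\sum_j\sigma_j+\tilde\sigma$. The first term is conserved and contributes $1/N$ to $M(t)$. The second has no matrix elements between states of equal momentum. Consequently

$$
\varepsilon:=\overline M-\frac1N=2^{-N}\sum_{\psi:\,k\ne0}|\langle R\psi|\sigma_0|\psi\rangle|^2, \tag{11}
$$

where $\psi$ runs over the joint eigenstates of $K$, $n$ and $\mathsf T$, for all $n$.

With the momentum projectors $\Pi_k=N^{-1}\sum_a\zeta^{-ka}\mathsf T^a$, this gives

$$
\varepsilon\le\sum_{k\ne0}\tau(\Pi_k\sigma_0\Pi_{-k}\sigma_0)=\frac1{N^2}\sum_{k\ne0}\sum_{a,b}\zeta^{k(b-a)}\,\tau(\mathsf T^a\sigma_0\mathsf T^b\sigma_0).
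$$

For $a+b=0$ the trace is $\delta_{a,0}$. For $a+b\ne0$, only the two fully polarized configurations are fixed by $\mathsf T^{a+b}$, so the trace is $2^{1-N}$. The phases of these latter terms sum to zero. Each $k$ therefore contributes exactly $1/N^2$, which proves (3).

**C)** To bound the **late echoes**, let $P_E$ be the spectral projectors of $K$ in the odd space. Then

$$
M(t)=\sum_\omega w_\omega e^{i\omega t},\qquad w_\omega=4^{-m}\sum_E\mathrm{Tr}(P_E\sigma_0P_{E+\omega}\sigma_0)\ge0,\qquad\sum_\omega w_\omega=1.
$$

The variance is $\sum_{\omega\ne0}w_\omega^2\le\max_{\omega\ne0}w_\omega$. As in Ref. [9], the task is to count repeated gaps.

By (9), each gap $\omega\neq0$ is congruent modulo 8 to some $\Omega\in\mathbb Z[\beta_1]$. If $\Omega\equiv0\pmod8$, then $E$ and $E+\omega$ share a class. Both are then simple and have $k=0$, so $w_\omega=0$.

Otherwise, $4^mw_\omega$ is at most the number of sets $S$ that have a partner $S'$ with

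$$
\Lambda_{S'}-\Lambda_S\equiv\Omega\pmod8. \tag{12}
$$

We overcount by allowing sets of either parity. Fix one of the four values of $(s_0,s_0')$, and draw the other $2m$ occupations of $S$ uniformly. To prove (4), it suffices to show that a partner exists with probability at most $4(3/4)^{m/2}$.

Modulo 4, Eq. (12) prescribes residues $a_k'-a_k\equiv\delta_k$. Let $G=\{k:\delta_k\ne0\}$. For each $k\in G$, one value of $a_k$ is forbidden and the others determine $a_k'$. The probability is therefore at most $(3/4)^{|G|}$.

For a complementary bound, condition on allowed occupations of the modes $\pm k$, $k\in G$. Choose a set $S_1$ with occupations $a_k'$ and $s_0'$ that agrees with $S$ on all pairs outside $G$. On $G$, let the choice depend only on the conditioning. Then $\eta=z_1-z$ and $\xi=\eta+\bar\eta$ are fixed, and $\xi\equiv\Omega\pmod4$. Any partner arises from $S_1$ by reversing the momenta in a subset $F$ of its unpaired modes $U'$. By (10), Eq. (12) becomes

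$$
z\bar\eta+\bar z\eta+\eta\bar\eta+[F][U'\setminus F]=\chi\quad\text{in }\mathbb F,\qquad\chi=\frac{\Omega-\xi}4. \tag{13}
$$

*Suppose first that $\Omega\not\equiv0\pmod2$.* Condition also on $U$. The set $B=\{k\notin G:s_{-k}=1\}$ remains uniform, and $z\equiv\text{const}+[B]\pmod2$. Equation (13) takes the form

$$
\xi[B]+[F][U'\setminus F]=\text{const}.
$$

Since $\xi\ne0$ in $\mathbb F$, each $F$ allows at most one $B$. The conditional probability is thus at most $2^{|U'|-(m-|G|)}$.

Now average this bound. Each $k\notin G$ gives a factor $\frac12\cdot\frac32=\frac34$. Each $k\in G$ gives $\frac14\cdot2+\frac12=1$ if $\delta_k=\pm1$, and $\frac12$ if $\delta_k=2$. So the probability is also at most $(3/4)^{m-|G|}$. The smaller of the two bounds is at most $(3/4)^{m/2}$.

*Suppose now that $\Omega\equiv0\pmod2$.* Then $\delta_k=2$ on $G$, and $U'=U$ lies in the complement $G^c$. The number $\eta$ is real. Modulo 2 it equals $b=[G]$ if $s_0'=s_0$, and $b=[G^c]$ otherwise. Equation (13) factors as

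$$
([F]+b)\,([U\setminus F]+b)=\chi. \tag{14}
$$

The allowed conditionings have total probability $2^{-|G|}$, and under each of them $U$ is uniform among the subsets of $G^c$. The probability we need is therefore at most $2^{-m}\mathcal N$, where $\mathcal N$ bounds the number of sets $U\subset G^c$ for which (14) is solvable.

If $\chi=0$, the support of $b$ must lie in $U$. For $s_0'=s_0$ this forces $G=\emptyset$, $\xi=0$ and $\Omega\equiv0\pmod8$, which was excluded. For $s_0'\ne s_0$ it forces $U=G^c$, leaving one set.

If $\chi\ne0$, the factors in (14) are $y$ and $\chi/y$ for some $y\in\mathbb F^\times$, and $[U]=y+\chi/y$. Moreover, $y+b$ and $\chi/y+b$ have disjoint supports. Impose disjointness only on the first $m'=\lfloor m/2\rfloor$ coordinates. The indicator that two bits $p,q$ are not both 1 is

$$
\tfrac14\left[3+(-1)^p+(-1)^q-(-1)^{p+q}\right].
$$

Expand the product of these $m'$ indicators and sum over $y$. The constant term gives at most $2^m(3/4)^{m'}$. The other coefficients have total modulus at most $(3/2)^{m'}$. Each multiplies a Kloosterman sum, for which Weil's bound [14] is

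$$
\Big|\sum_{y\in\mathbb F^\times}(-1)^{\mathrm{Tr}_{\mathbb F/\mathbb F_2}(\lambda_1y+\lambda_2/y)}\Big|\le2\cdot2^{m/2},\qquad(\lambda_1,\lambda_2)\ne(0,0).
$$

Hence

$$
\mathcal N\le2^m(3/4)^{m'}+2\cdot2^{m/2}(3/2)^{m'}<4\cdot2^m(3/4)^{m/2}.
$$

This completes the proof of (4).

**D)** It remains to show that (11) is small for nearest-neighbor rings. The tool is the family of **reflection-odd conserved charges** [15–17]. They take opposite values on $\psi$ and $R\psi$, so a single spin can rarely connect these states. We derive the bounds we need on these known charges.

Put $\Delta=-2\alpha$, $\kappa^2=1-\Delta^2$ and $f=\sinh(\kappa u)/\kappa$. Let the two-site gate $g(u)$ be the identity on parallel spins, and let it act on antiparallel spins as

$$
\frac1{\cosh\kappa u+i\Delta f}\begin{pmatrix}1&if\\ if&1\end{pmatrix}.
$$

It is unitary for real $u$ and satisfies $g(-u)=g(u)^{-1}$. In terms of Pauli matrices,

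$$
g=1+iuh+O(u^2),\qquad h=\tfrac12[XX+YY+\Delta(ZZ-1)].
$$

The gate times the swap is the six-vertex $R$-matrix, whose periodic transfer matrices $\mathcal T(u)$ commute with each other [15]. Set $\mathcal V(u)=\mathcal T(0)^{-1}\mathcal T(u)$ and

$$
-i\mathcal V^{-1}\mathcal V'=\sum_lu^lQ_l.
$$

The $Q_l$ commute with each other, with $n$ and with $\mathsf T$. The first, $Q_0$, is $K$ plus a function of $n$.

To see their form, give the gate $g_j$ on bond $(j,j+1)$ its own argument $\theta_ju$. If some $\theta_j=0$, then $\mathcal V$ is the open product $g_{j+1}g_{j+2}\cdots g_{j-1}$. Taylor coefficients in $u$ are polynomials in the $\theta_j$, and a polynomial of degree less than $N$ is determined by its values on the $N$ hyperplanes $\theta_j=0$. Identities for open products therefore extend to the ring at low orders:

$$
\mathcal V^{-1}\mathcal V'=\sum_j(g_{j+1}\cdots g_{j+N-2})^{-1}g_j^{-1}g_j'\,(g_{j+1}\cdots g_{j+N-2})+O(u^{N-1}), \tag{15}
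$$

$$
R\,\mathcal V(u)\,R=\mathcal V(-u)^{-1}+O(u^N). \tag{16}
$$

For odd $l<N/4$ these have three consequences.

1. By (16) and commutativity, $RQ_lR=-Q_l$. In particular $Q_l$ is traceless.
2. By (15), $Q_l=\sum_jq_{l,j}$, with $q_{l,j}$ Hermitian, traceless and supported on sites $j,\dots,j+l+1$. Only $l+1$ gates enter, so Cauchy's estimate on a fixed disc gives $\|q_{l,j}\|\le C^l$, with $C=C(\alpha)\ge1$.
3. The part of $q_{l,j}$ that reaches its last site comes from $i^l[\cdots[h_j,h_{j+1}],\cdots,h_{j+l}]$. It contains the string $X_jZ_{j+1}\cdots Z_{j+l}Y_{j+l+1}$ with coefficient $\pm\frac12$, because each commutator turns the final $X$ into $\pm ZY$, or the final $Y$ into $\pm ZX$. No lower charge contains this string.

Take the $p$ charges $l=1,3,\dots,2p-1$, and let $r=2p+1\le N/8$. Define

$$
A=\sum_lt_lQ_l=\sum_jA_j,\qquad A_j=\sum_lt_lq_{l,j},\qquad A'=\sigma_0A\sigma_0.
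$$

In a joint eigenbasis, with charge vectors $\mathbf q_\psi$,

$$
\tau(e^{iA'}e^{iA})=2^{-N}\sum_{\psi,\psi'}|\langle\psi'|\sigma_0|\psi\rangle|^2\,e^{i\mathbf t\cdot(\mathbf q_\psi+\mathbf q_{\psi'})}.
$$

As in Esseen's concentration inequality, average each $t_l$ with the triangular density on $[-t_*,t_*]$. Its Fourier transform is nonnegative, and it equals 1 for mirror pairs, where $\mathbf q_\psi+\mathbf q_{R\psi}=0$. By (11),

$$
\varepsilon\le t_*^{-p}\int_{[-t_*,t_*]^p}\big|\tau(e^{iA'}e^{iA})\big|\,d\mathbf t. \tag{17}
$$

Choose $\nu=10^{-2}(Nr^2)^{-1/3}$ and $t_*=\nu/(pC^{2p})$, so that $\|A_j\|=\|A_j'\|\le\nu$.

We estimate the integrand by a standard polymer induction [18]. For $B\subset\mathbb Z_N$, let $\Phi_B(s)=\tau(e^{sA_B'}e^{sA_B})$, where $A_B=\sum_{j\in B}A_j$. Call two indices adjacent if their intervals of $r$ sites overlap. Each index has fewer than $2r$ neighbors.

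Expand $\Phi_B=\sum_{\gamma\subset B}\phi_\gamma$, where $\phi_\gamma$ collects the Taylor terms that involve exactly the indices in $\gamma$. These weights factor over connected components. For $|s|\le s_*=1/(100r\nu)$ they obey

$$
|\phi_\gamma|\le(e^{2|s|\nu}-1)^{|\gamma|}\le(49r)^{-|\gamma|}.
$$

Let $\bar\gamma$ denote $\gamma$ together with its neighbors. For $j\in B$,

$$
\Phi_B=\Phi_{B\setminus j}+\sum_{\substack{j\in\gamma\subset B\\ \gamma\text{ connected}}}\phi_\gamma\,\Phi_{B\setminus\bar\gamma}.
$$

We claim that $|\Phi_B/\Phi_{B\setminus j}-1|\le1/(4r)$. If this holds for smaller sets, then

$$
|\Phi_{B\setminus\bar\gamma}/\Phi_{B\setminus j}|\le\left(1-\tfrac1{4r}\right)^{-2r|\gamma|}\le2^{|\gamma|}.
$$

At most $(2er)^{q-1}$ connected sets of size $q$ contain $j$. The claim follows by induction, since $\sum_{q\ge1}(2er)^{q-1}(2/49r)^q<1/(4r)$.

Thus $\ln\Phi_{\mathbb Z_N}(s)$ is analytic and bounded by $N/(3r)$ on $|s|\le s_*$, where $s_*=(N/r)^{1/3}\ge2$. Its linear term vanishes, and its quadratic term is $\frac12s^2\tau[(A+A')^2]$. By Cauchy's estimate, the higher terms at $s=i$ total at most $2N/(3rs_*^3)<1$. Therefore

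$$
\big|\tau(e^{iA'}e^{iA})\big|\le\exp\!\big(1-\tfrac12\tau[(A+A')^2]\big). \tag{18}
$$

The string of order $l$ in item 3 has, in $A$, a real coefficient $c_l$. This equals $\pm t_l/2$ plus a linear combination of the $t_{l'}$ with $l'>l$. At least $N/2$ translates of the string avoid site 0, and each has coefficient $2c_l$ in $A+A'$. Hence

$$
\tfrac12\tau[(A+A')^2]\ge N\sum_lc_l^2.
$$

The change of variables from $t_l$ to $c_l$ is triangular, with $d\mathbf t=2^p\,d\mathbf c$. Equations (17) and (18) now give

$$
\varepsilon\le e\left(\frac{2\sqrt{\pi/N}}{t_*}\right)^p\le e\,\big(C_1^{\,p}N^{-1/6}\big)^p
$$

for some $C_1=C_1(\alpha)>1$. Taking $p=\lfloor\ln N/(12\ln C_1)\rfloor$ yields $\varepsilon\le eN^{-p/12}$. This proves (5) for all sufficiently large $N$.

The estimates also control the **other sites**. By translation invariance and the Cauchy–Schwarz inequality, each Fourier coefficient of $\tau[\sigma_j(t)\sigma_0]-1/N$ is bounded in modulus by the corresponding one for $j=0$. In the nearest-neighbor dipolar ring of large admissible length, every spin therefore carries polarization $1/N$ at nearly all times, up to an error smaller than any power of $1/N$.

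A **five-spin ring** is far from this regime, and (11) can be evaluated by hand for nearest-neighbor dipolar coupling. The sector $n=1$ supplies four terms equal to $4/25$. The sector $n=3$ is equivalent to $n=2$. There, at momentum $2\varphi$ with $\varphi=2\pi k/5$, the Hamiltonian acts on the pair separations 1 and 2 as

$$
\begin{pmatrix}-4&\beta_k\\ \beta_k&\beta_k\end{pmatrix}.
$$

An eigenvector $(\psi_1,\psi_2)$ has mirror element $\frac45(\psi_1^2\cos2\varphi+\psi_2^2\cos4\varphi)$. The two eigenvectors together contribute $\frac2{25}(1+5x_k)$, where

$$
x_k=\frac{(4+\beta_k)^2}{(4+\beta_k)^2+4\beta_k^2},\qquad\sum_{k=1}^4x_k=\frac{316}{123}.
$$

The result is

$$
\overline M=\frac15+\frac1{16}\left[\frac{16}{25}+\frac2{25}\left(4+\frac{1580}{123}\right)\right]=\frac{997}{3075}\approx0.324.
$$

This lies below the ceiling $0.36$ and agrees with the value near $0.32$ that PLU computed for a ferrocene ring.

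In summary, the degeneracy of opposite quasi-momenta survives the dipolar interaction, but its effect on the polarization does not survive in large rings. In the XY ring, reversing any one unpaired momentum costs no energy. With the interaction, only the reflection of the entire state remains, and one spin is very unlikely to produce it. The ratio of $\overline M$ to its ergodic value accordingly approaches 1 instead of 2, and the late echoes become exponentially weak in mean square.

These results have limits. They concern infinite-time averages, so they do not bound the first echo or the time needed to reach equipartition. Equation (4) is informative only for $N$ above about 40. Equation (5) is proved only for nearest-neighbor couplings. Composite lengths, the Heisenberg point $\alpha=-\frac12$, and the dipolar polygon with unmodified further-neighbor couplings are not covered.

---

[1] S. Zhang, B. H. Meier and R. R. Ernst, Phys. Rev. Lett. **69**, 2149 (1992).

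[2] H. M. Pastawski, P. R. Levstein and G. Usaj, Phys. Rev. Lett. **75**, 4310 (1995).

[3] H. M. Pastawski, G. Usaj and P. R. Levstein, arXiv:cond-mat/9609036.

[4] R. Brüschweiler and R. R. Ernst, Chem. Phys. Lett. **264**, 393 (1997); J. S. Waugh, Mol. Phys. **95**, 731 (1998).

[5] E. B. Fel'dman, R. Brüschweiler and R. R. Ernst, Chem. Phys. Lett. **294**, 297 (1998); E. Safonov and O. Lychkovskiy, arXiv:1109.4127.

[6] P. Mazur, Physica **43**, 533 (1969); A. Dhar, A. Kundu and K. Saito, arXiv:2007.04562.

[7] Á. M. Alhambra, J. Riddell and L. P. García-Pintos, arXiv:1906.11280.

[8] P. R. Zangara *et al.*, arXiv:1305.4640; T. L. M. Lezama, Y. Bar Lev and L. F. Santos, arXiv:2307.08440.

[9] A. J. Short and T. C. Farrelly, New J. Phys. **14**, 013063 (2012).

[10] J. P. Keating, N. Linden and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015); Y. Huang and A. W. Harrow, arXiv:1907.13392.

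[11] N. Shiraishi and H. Tasaki, J. Stat. Phys. **191**, 82 (2024); H. Tasaki, arXiv:2404.04533.

[12] N. Shiraishi, arXiv:2612.33816.

[13] C. Hooley, J. Reine Angew. Math. **225**, 209 (1967).

[14] R. Lidl and H. Niederreiter, *Finite Fields* (Cambridge University Press, 1997), Theorem 5.45.

[15] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982), Chap. 9.

[16] M. Lüscher, Nucl. Phys. B **117**, 475 (1976).

[17] A. Doikou and R. I. Nepomechie, arXiv:hep-th/9808012; N. Beisert, arXiv:hep-th/0407277, Sec. 4.1.4.

[18] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); R. L. Dobrushin, Amer. Math. Soc. Transl. Ser. 2 **177**, 59 (1996).
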